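# A short computation of the Savelyev–Seidel morphism of a coadjoint orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow computed the leading terms of the Savelyev–Seidel morphism $H_*(\Omega G)\to QH^*(G/L)$ and deduced two theorems about $\mathrm{Ham}(G/L)$. We compute the whole morphism directly from its definition. An explicit homotopy turns each Bott–Samelson cycle into a family of polynomial loops. One identity in the loop algebra shows that every holomorphic section over this family is regular, and a determinant estimate excludes bubbles. At most one section remains to be counted, and it is constant. We also prove both applications. The one on rational homotopy needs no holomorphic curves.

## 1. Results and previous work

Let $G$ be a compact connected semisimple Lie group with maximal torus $T$ and Weyl group $W$. Put $\mathfrak t=\operatorname{Lie}T$ and $Q=\ker(\exp:\mathfrak t\to T)$. Identify $\operatorname{Lie}G$ with its dual by an invariant inner product. Let $X=G\cdot y_0\cong G/L$ be the coadjoint orbit of a dominant $y_0\in\mathfrak t$.

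Fix a generic $a\in\mathfrak t$ with $0<\alpha(a)<1$ for all positive roots $\alpha$. For $q\in Q$, let $w_q\in W$ carry the dominant chamber to the chamber containing $q+a$, and put $y_q=w_qy_0$. Following [C1], call $q$ a *Peterson element* if
$$\deg^{L/T}(q):=\sum_{\alpha(y_q)=0,\ \alpha(q+a)>0}\lfloor\alpha(q+a)\rfloor=0 .$$
These notions do not depend on $a$.

Let $\{x_q\}_{q\in Q}$ be the Bott–Samelson basis of $H_*(\Omega G;\mathbb Z)$, and let $\{\sigma_y\}_{y\in Wy_0}$ be the Schubert basis of $H^*(X;\mathbb Z)$. Write $A(q,y)$ for the class of the constant section $y$ over the loop $t\mapsto e^{tq}$. Write $\Phi$ for the Savelyev–Seidel morphism and $\mathsf T$ for its Novikov variable. The definitions are recalled below.

**Theorem 1.** *If $X$ is monotone, then for every $q\in Q$,*
$$\Phi(x_q)=\begin{cases}\sigma_{y_q}\,\mathsf T^{A(q,y_q)}&\text{if $q$ is a Peterson element,}\\ 0&\text{otherwise.}\end{cases}$$

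Since $G$ is connected, conjugation gives $A(q,y_q)=A(w_q^{-1}q,y_0)$. Also $\sigma_{y_0}=1$. So Theorem 1 contains both parts of the main computation of [C1], its Theorem 1.9. That theorem finds the displayed term, up to sign, for Peterson elements, and shows that there are no other terms when $w_q=e$.

The two applications in [C1] are as follows. For a loop in $\mathrm{Ham}(X)$ with mean-zero Hamiltonian $H_t$, put $L^+=\int_0^1\max_XH_t\,dt$.

**Theorem 2** ([C1, Theorem 1.3]). *Let $X$ be monotone and let $q$ be a Peterson element. Every smooth cycle $f$ in $\Omega\mathrm{Ham}(X)$ representing the image of $x_q$ satisfies*
$$\max(L^+\circ f)\ge C_q:=\max_X\langle q,\cdot\rangle .$$
*Equality holds for the Bott–Samelson cycle $BS_q$.*

**Theorem 3** ([C1, Theorem 1.1]). *For any coadjoint orbit $X=G/L$, the kernel of $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathrm{Ham}(X))\otimes\mathbb Q$ has dimension at most $\operatorname{rank}(L/Z(L))$.*

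### Previous proofs

Savelyev [S1] constructed $\Phi$, extending Seidel [Se], and found its leading term on certain classes for $G/T$ [S2]. The case $L=T$ of Theorem 3 follows from work of Kędra (see [C1, Remark 1.2]). The proofs in [C1] use wrapped and quilted Floer theory, a computation of Bae–Chow–Leung, and a fibration argument passing from $G/T$ to $G/L$.

The exact formula in Theorem 1 is Peterson's map, which Lam and Shimozono [LS] proved to be a ring homomorphism. Chow [C2] later identified it with an algebro-geometric version of $\Phi$ for simple, simply connected groups. This is the most direct earlier computation I know. It constructs bundles over equivariant resolutions of affine Schubert varieties, proves that the stacks of stable maps in section classes are smooth, and counts their zero-dimensional components. Chan, Chan and Lam [CCL] treat reductive groups. Chan, Chan, Chow and Lam [CCCL] recover the formula as a limit of a computation with stable envelopes on $T^*(G/P)$. These papers also prove equivariant statements, which I do not address.

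### What is new

The contribution is the proof, which has three ingredients.

1. A single formula deforms Bott and Samelson's original cycle to a family of polynomial loops (Lemma 4). No affine Grassmannian, affine Schubert variety or resolution is needed.
2. Regularity is needed only for sections without bubbles. For all of these it follows from one linear identity (Lemma 5).
3. Counting the zeros of a determinant excludes bubbles (Lemma 8). This replaces the deformation theory of nodal curves and the moduli stacks of stable maps.

The proof uses no Floer theory, virtual classes or localization formula. It does not use the multiplicativity of $\Phi$, and it treats all $G$ and $L$ at once. The auxiliary Floer-theoretic comparison theorem of [C1] is bypassed, not reproved.

Several ideas are borrowed. The principle that regular isolated solutions are torus-fixed is taken from [FW] and [C2], and [C2] also obtains regularity from affine root directions. Folded paths are familiar from the theory of galleries [GL]. Lemma 8 is an elementary form of the dimension bound for curve neighborhoods (compare [BM]).

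## 2. Conventions and the definition of $\Phi$

**The orbit.** Let $\mathfrak g$ be the Lie algebra of the complexification $G_{\mathbb C}$. An element $\xi\in\mathfrak t$ acts on the root space $\mathfrak g_\alpha$ by $2\pi\sqrt{-1}\,\alpha(\xi)$. Put $\mathfrak g_0=\mathfrak t_{\mathbb C}$. Let $B$ be the positive Borel subgroup, with Lie algebra $\mathfrak b$.

The group $G_{\mathbb C}$ acts transitively on the projective Kähler manifold $X$. The $T$-fixed points are the $y\in Wy_0$, and $T_yX=\bigoplus_{\alpha(y)<0}\mathfrak g_\alpha$. The $B$-orbits are the Schubert cells $U_y=By$, which are the ascending manifolds of $\langle a,\cdot\rangle$. The basis $\{\sigma_y\}$ is dual to $\{[\overline{U_y}]\}$. For $x\in X$ put
$$d(x)=\dim_{\mathbb C}Bx .$$
Then $d(x)<d(y)$ for $x\in\overline{U_y}\setminus U_y$.

**Sections.** Write $z=e^{2\pi\sqrt{-1}t}$, and $z^p=e^{tp}$ for $p\in Q$. A based loop $\varphi$ defines an $X$-bundle over $\mathbb P^1$. Its sections are the pairs $u=(u_+,u_-)$ of maps to $X$, defined on $|z|\le1$ and $|z|\ge1$ respectively, with
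$$u_+=\varphi\, u_-\quad\text{on }|z|=1 .$$
A *section class* is a homotopy class of pairs $(\varphi,u)$. Let $c_1(u)$ be the degree of the vertical tangent bundle along $u$. The description of $T_yX$ gives
$$c_1(A(p,y))=-\sum_{\alpha(y)>0}\alpha(p),\qquad d(y)=-\sum_{\alpha(y)>0}\lfloor\alpha(a)\rfloor. \tag{1}$$

**The morphism** ([S1], [C1, §2.2]; see [MS] for the analysis). Let $X$ be monotone. Let $g\mapsto\varphi_g$ be a smooth family of based loops parametrized by a closed oriented manifold $\Gamma$ of dimension $2\ell$. Choose Hamiltonian connections and fibrewise compatible almost complex structures on the associated bundles.

The coefficient of $\sigma_y\mathsf T^A$ in $\Phi([\varphi])$ is zero unless $\ell+c_1(A)+d(y)=0$. In that case it is the signed number of pairs $(g,u)$ of class $A$ with $u$ holomorphic and $u_+(0)\in U_y$. One may count using generic data, or using any data with the following property.

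> **(R)** Let $u$ be a holomorphic section for $\varphi_g$. Suppose $u_+(0)$ is joined to $\overline{U_y}$ by a chain of $k\ge0$ nonconstant holomorphic spheres $v_1,\dots,v_k$ in the fibre over $0$, and
> $$\ell+c_1(u)+\sum_jc_1(v_j)+d(y)\le0 .$$
> Then $k=0$, $u_+(0)\in U_y$, and $(g,u)$ is a regular solution of the constrained problem.

Here *regular* means that the linearized equation, with $g$ allowed to vary, is surjective. Nonconstant spheres have positive Chern number, so every Gromov limit of solutions contains a chain as in (R). Hence (R) makes the set of solutions finite and stable under perturbation. It implies Condition 2.5 of [C1], under which $\Phi$ is defined there.

The count depends only on the homology class of the cycle. The same definition applies with $\Omega\mathrm{Ham}(X)$ in place of $\Omega G$. We use nothing else about $\Phi$.

**Polynomial loops.** Suppose the $\varphi_g$ are Laurent polynomial loops in $G$, so that they extend to algebraic maps $\mathbb C^*\to G_{\mathbb C}$. Gluing $\mathbb C\times X$ to $(\mathbb P^1\setminus0)\times X$ by $\varphi_g$ makes each bundle holomorphic.

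This is an allowed choice of data. Since $G_{\mathbb C}/G$ is contractible, the holomorphic principal bundles have reductions to $G$ that are smooth in $g$ and standard over the unit circle and at $0$. Their Chern connections are Hamiltonian connections inducing the given complex structures.

## 3. Proof of Theorem 1

### Step 1. Making the Bott–Samelson cycle polynomial

A *wall* is a hyperplane $\{\alpha=k\}\subset\mathfrak t$ with $\alpha$ a root and $k\in\mathbb Z$. For $p\in Q$, the number of walls strictly separating $-a$ from $p$ is
$$\deg p=\sum_\alpha\max\big(\lfloor\alpha(p+a)\rfloor,0\big), \tag{2}$$
where the sum is over all roots.

Fix $q$ and put $\ell=\deg q$. Since $a$ is generic, the open segment from $b_0=-a$ to $b_{\ell+1}=q$ meets the walls one at a time, at successive points $b_1,\dots,b_\ell$. Write the $i$-th wall as $\{\alpha_i=k_i\}$, with the sign chosen so that $\alpha_i$ decreases along the segment.

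Let $G_i\subset G$ be the connected subgroup with complexified Lie algebra $\mathfrak g_0+\mathfrak g_{\alpha_i}+\mathfrak g_{-\alpha_i}$. It commutes with $e^{b_i}$. Put
$$\Gamma=G_1\times_T\cdots\times_TG_\ell/T .$$
This is an iterated $S^2$-bundle. Orient it by the identification $T_o\Gamma\cong\bigoplus_i\mathfrak g_{\alpha_i}$ at $o=[e,\dots,e]$. The opposite orientation would only change the sign of $x_q$.

Let $c:[0,1]\to\mathfrak t$ run straight from $0$ to $-a$ and then straight to $q$. Let $t_i$ be the time at which the second leg passes $b_i$, for $1\le i\le\ell$, and put $t_0=0$, $t_{\ell+1}=1$. By definition, $x_q$ is the class of the cycle sending $g=[g_1,\dots,g_\ell]$ to the loop
$$t\longmapsto(g_1\cdots g_j)\,e^{c(t)}\,(g_1\cdots g_j)^{-1}\qquad(t_j\le t\le t_{j+1}). \tag{3}$$
Corners are smoothed by reparametrization throughout.

For $g_i\in G_i$, define the free loop $\hat g_i=e^{tb_i}g_ie^{-tb_i}$. In any representation, $g_i$ maps the weight space of weight $\mu$ into the sum of those of weights $\mu+m\alpha_i$, $m\in\mathbb Z$. Passing from $g_i$ to $\hat g_i$ multiplies the $m$-th component by $z^{mk_i}$. Thus $\hat g_i$ is a Laurent polynomial loop.

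**Lemma 4.** *The class $x_q$ is represented by the family of polynomial loops*
$$\varphi_g=\hat g_1\cdots\hat g_\ell\;z^q\,(g_1\cdots g_\ell)^{-1},\qquad g\in\Gamma .$$

*Proof.* Take any paths $c_1,\dots,c_\ell,c'$ in $\mathfrak t$ from $0$ to $b_1,\dots,b_\ell,q$ respectively, and consider
$$\big(e^{c_1(t)}g_1e^{-c_1(t)}\big)\cdots\big(e^{c_\ell(t)}g_\ell e^{-c_\ell(t)}\big)\,e^{c'(t)}\,(g_1\cdots g_\ell)^{-1}.$$
This depends only on the point $g\in\Gamma$, and it equals $e$ at $t=0$ and $t=1$. For $c_i(t)=c(\min(t,t_i))$ and $c'=c$, it telescopes to (3). For $c_i(t)=tb_i$ and $c'(t)=tq$, it is $\varphi_g$. Interpolate linearly between these two choices of paths. ∎

From now on, a *solution* is a pair $(g,u)$ in which $u$ is a holomorphic section of the holomorphic bundle defined by $\varphi_g$.

### Step 2. Every solution is regular

Let $V_g\subset\mathfrak g[z,z^{-1}]$ be the real subspace of all $\dot\varphi\,\varphi_g^{-1}$, where $\dot\varphi$ is the derivative of $\varphi_g$ along a vector in $T_g\Gamma$.

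**Lemma 5.** *For every $g\in\Gamma$,*
$$\mathfrak g[z,z^{-1}]=\big(\mathfrak b+z\mathfrak g[z]\big)+V_g+\operatorname{Ad}(\varphi_g)\,\mathfrak g[z^{-1}] .$$

*Proof.* For $b\in\mathfrak t$ put
$$\mathfrak p(b)=\bigoplus_{k\le\alpha(b)}z^k\mathfrak g_\alpha ,$$
where $k\in\mathbb Z$ and $\alpha$ is a root or $0$. The space $\mathfrak p(b_0)$ contains $z^{-1}\mathfrak g[z^{-1}]$ and all negative root spaces. So it suffices to show that $\mathfrak p(b_0)$ lies in the sum of the last two terms.

Let $\mathfrak k_i$ be the real Lie algebra of the group $\{\hat g_i:g_i\in G_i\}$. It contains $z^{k_i}\xi+z^{-k_i}\bar\xi$ for each $\xi\in\mathfrak g_{\alpha_i}$, where the bar is conjugation with respect to $\operatorname{Lie}G$.

No wall is crossed strictly between consecutive points $b_i$, and $b_0$ lies on no wall. Hence $\mathfrak p(b_0)\subset\mathfrak p(b_1)$. For $1\le i\le\ell$, the only summand of $\mathfrak p(b_i)$ missing from $\mathfrak p(b_{i+1})$ is $z^{k_i}\mathfrak g_{\alpha_i}$. Since $z^{-k_i}\mathfrak g_{-\alpha_i}\subset\mathfrak p(b_{i+1})$, we get
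$$\mathfrak p(b_i)\subset\mathfrak k_i+\mathfrak p(b_{i+1}).$$

Next, $\operatorname{Ad}(\hat g_i)$ maps $z^k\mathfrak g_\alpha$ into $\sum_m z^{k+mk_i}\mathfrak g_{\alpha+m\alpha_i}$, so it preserves $\mathfrak p(b_i)$. With $h_i=\hat g_1\cdots\hat g_i$, this gives
$$\operatorname{Ad}(h_{i-1})\mathfrak p(b_i)=\operatorname{Ad}(h_i)\mathfrak p(b_i)\subset\operatorname{Ad}(h_i)\mathfrak k_i+\operatorname{Ad}(h_i)\mathfrak p(b_{i+1}).$$
By induction,
$$\mathfrak p(b_0)\subset\sum_i\operatorname{Ad}(h_i)\mathfrak k_i+\operatorname{Ad}(h_\ell)\mathfrak p(q).$$
The last term equals $\operatorname{Ad}(\varphi_g)\mathfrak g[z^{-1}]$, because $\mathfrak p(q)=\operatorname{Ad}(z^q)\mathfrak g[z^{-1}]$.

Finally, vary $g_i$ as $g_ie^{\epsilon\eta}$ with $\eta\in\operatorname{Lie}G_i$. Then
$$\dot\varphi\,\varphi_g^{-1}\equiv\operatorname{Ad}(h_i)\hat\eta\pmod{\operatorname{Ad}(\varphi_g)\mathfrak g},\qquad \hat\eta=\operatorname{Ad}(e^{tb_i})\eta . \tag{4}$$
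As $\hat\eta$ ranges over all of $\mathfrak k_i$, the lemma follows. ∎

Define the *index* of a solution by
$$\operatorname{ind}(g,u)=\ell+c_1(u)+d(u_+(0)).$$

**Proposition 6.** *Let $(g,u)$ be a solution and put $x=u_+(0)$. Then $(g,u)$ is regular for the constraint $u_+(0)\in Bx$. In particular $\operatorname{ind}(g,u)\ge0$. If equality holds, $(g,u)$ is isolated among the solutions satisfying this constraint.*

*Proof.* Let $F$ be the sheaf of sections of the vertical tangent bundle along $u$ whose value at $0$ is tangent to $Bx$. By Riemann–Roch, $\chi(F)=c_1(u)+d(x)$. For fixed $g$, the linearized problem has kernel $H^0(F)$ and cokernel $H^1(F)$.

By GAGA, $u$ is algebraic, and we may compute $H^1(F)$ by algebraic Čech cohomology. It is the space of sections over $\mathbb C^*$, modulo the sum of those extending over $0$ and those extending over $\infty$. The infinitesimal action defines a map
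$$\delta:\mathfrak g[z,z^{-1}]\to H^1(F),\qquad \xi\mapsto[\xi\cdot u_+].$$
Differentiating $u_+=\varphi_gu_-$ shows that a variation of $g$ contributes $\delta(\dot\varphi\,\varphi_g^{-1})$ to the cokernel. So regularity means that $\delta(V_g)=H^1(F)$.

The map $\delta$ is surjective, because $\mathfrak g$ spans every tangent space of $X$ and $\mathbb C^*$ is affine. It kills $\mathfrak b+z\mathfrak g[z]$, whose elements give sections of $F$ extending over $0$. It also kills $\operatorname{Ad}(\varphi_g)\mathfrak g[z^{-1}]$, whose elements give sections extending over $\infty$. Lemma 5 now gives $\delta(V_g)=H^1(F)$.

The nearby constrained solutions therefore form a manifold of real dimension $2\ell+2\chi(F)=2\operatorname{ind}(g,u)$. ∎

### Step 3. The solutions of index zero

**Proposition 7.** *A solution of index zero exists if and only if $q$ is a Peterson element. It is then unique, given by $g=o$ and $u_\pm\equiv y_q$, and it has sign $+1$.*

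*Proof.* Let $\tau\in T$ act on $\Gamma$ by $\tau g=[\tau g_1,g_2,\dots,g_\ell]$. Then $\varphi_{\tau g}=\tau\varphi_g\tau^{-1}$, so $T$ acts on solutions and preserves the constraints. A solution of index zero is isolated, hence fixed by the connected group $T$.

For such a solution, $u_+$ is constant, with value some $y\in Wy_0$. Each $g_1\cdots g_iT$ is a fixed point of $G/T$, so each $g_i$ normalizes $T$. Let $r_i$ be the identity of $\mathfrak t$ if $g_i\in T$, and the reflection in the wall $\{\alpha_i=k_i\}$ otherwise. The definition of $\hat g_i$ gives $\hat g_iz^{p}g_i^{-1}=z^{r_i(p)}$ for all $p\in Q$. Hence
$$\varphi_g=z^p\quad\text{with}\quad p=r_1\cdots r_\ell(q),$$
and the solution has class $A(p,y)$.

The segments $r_1\cdots r_i[b_i,b_{i+1}]$, for $0\le i\le\ell$, form a path from $-a$ to $p$. Before its endpoint, this path meets walls only at its $\ell$ junctions, one wall at each. It crosses the wall at the $i$-th junction only if $r_i$ is the identity. Therefore $\deg p\le\ell$, with equality only if $g=o$.

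Put $n_\alpha=\lfloor\alpha(p+a)\rfloor$. By (1) and (2),
$$\operatorname{ind}(g,u)=(\ell-\deg p)+\sum_{\alpha(y)>0}\max(-n_\alpha,0)+\sum_{\alpha(y)\le0}\max(n_\alpha,0). \tag{5}$$
All three terms are nonnegative.

- The first vanishes exactly when $g=o$, and then $p=q$.
- The second then vanishes exactly when $\alpha(y)>0$ implies $\alpha(q+a)>0$. This says that $y$ lies in the closed chamber containing $q+a$, that is, $y=y_q$.
- For $p=q$ and $y=y_q$, the roots with $\alpha(y)<0$ contribute nothing to the third term. So that term equals $\deg^{L/T}(q)$.

This proves necessity and uniqueness. Conversely, if $q$ is a Peterson element, (5) shows that the constant solution $(o,y_q)$ has index zero.

It remains to find the sign. At $o$, take $\eta=\xi+\bar\xi$ in (4), with $\xi\in\mathfrak g_{\alpha_i}$. The term $z^{-k_i}\bar\xi$ lies in $\mathfrak p(q)$, which $\delta$ kills. So the isomorphism $T_o\Gamma\to H^1(F)$ sends $\xi$ to $\delta(z^{k_i}\xi)$. It is complex linear, and the sign is $+1$. ∎

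### Step 4. There are no bubbles

**Lemma 8.** *If a nonconstant holomorphic sphere $v:\mathbb P^1\to X$ passes through $x$ and $x'$, then*
$$d(x)\le d(x')+c_1(v)-1 .$$

*Proof.* Put $r=d(x)$ and $n=\dim_{\mathbb C}X$. Since $c_1(v)>0$, we may assume $r\ge1$. Parametrize $v$ so that $v(0)=x'$. Then $s_1=dv(z^2\partial_z)$ is a nonzero holomorphic section of $v^*TX$ vanishing to order at least $2$ at $0$.

At a generic point of $\mathbb P^1$, the sections induced by $\mathfrak b$ span a space of dimension at least $r$, and those induced by $\mathfrak g$ span the whole fibre. So we can choose $s_2,\dots,s_r$ induced by $\mathfrak b$, and $s_{r+1},\dots,s_n$ induced by $\mathfrak g$, with $s_1\wedge\dots\wedge s_n\not\equiv0$.

The values of $s_2,\dots,s_r$ at $0$ span a space of dimension at most $d(x')$. The wedge product therefore vanishes at $0$ to order at least $2+(r-1)-d(x')$. This order is at most $\deg(\det v^*TX)=c_1(v)$. ∎

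We can now verify (R). Given a chain as in (R), apply Proposition 6 to the section and Lemma 8 to each sphere:
$$0\le\operatorname{ind}(g,u)\le\ell+c_1(u)+d(y)+\sum_{j=1}^k\big(c_1(v_j)-1\big)\le-k .$$
Hence $k=0$ and all these inequalities are equalities. In particular $d(u_+(0))=d(y)$, so $u_+(0)\in U_y$. The solution is regular by Proposition 6.

Thus (R) holds for every $y$. By Lemma 4, $\Phi(x_q)$ is the count of the solutions of index zero, and Proposition 7 lists them. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

**The lower bound.** We use the standard curvature estimate, as in [P, S2, C1]. Our convention is $\iota_{X_H}\omega=-dH$, so the loop $z^q$ is generated by $\langle q,\cdot\rangle$. This function has mean zero because $G$ is semisimple. It attains its maximum on $Wy_0$, and $q$ and $y_q$ lie in a common closed chamber. Hence $C_q=\langle q,y_q\rangle$.

Let $\varphi$ be a loop in $\mathrm{Ham}(X)$ with mean-zero Hamiltonian $H_t$. Use coordinates $z=re^{2\pi\sqrt{-1}t}$. Choose a nondecreasing function $\beta(r)$ equal to $0$ near $r=0$ and to $1$ near $r=1$. The forms
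$$\omega-d\big(\beta(r)H_t\,dt\big)\ \text{ over }|z|\le1,\qquad\omega\ \text{ over }|z|\ge1$$
glue to a closed form $\Theta$ on the bundle of $\varphi$.

This form restricts to $\omega$ on the fibres, and its top power has integral zero. So it represents the coupling class, and $\int u^*\Theta$ depends only on the section class of $(\varphi,u)$. On $A(q,y_q)$ its value is $-C_q$.

The form $\Theta$ also defines a Hamiltonian connection. If $u$ is holomorphic for this connection, the vertical part of $u^*\Theta$ is nonnegative. Its horizontal part is $-\beta'(r)H_t(u_+)\,dr\wedge dt$ on $|z|\le1$ and zero elsewhere. Therefore
$$\int u^*\Theta\ge-L^+(\varphi). \tag{6}$$

Now let $f$ represent the image of $x_q$. By Theorem 1, its count of sections in the image of the class $A(q,y_q)$, with constraint $U_{y_q}$, equals $1$. Nothing can cancel on passing from $\Omega G$ to $\Omega\mathrm{Ham}(X)$, since $\Phi(x_q)$ has only one term.

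Let generic data converge to the connections just constructed. Gromov compactness gives a loop $\varphi$ in the cycle $f$ and a holomorphic section $u$ that, together with any fibre bubbles, represents this class. Bubbles have positive area, so $\int u^*\Theta\le-C_q$. By (6), $L^+(\varphi)\ge C_q$.

**Equality.** The cycle $BS_q$ of [C1] is the limit, as $s\to0$, of the cycles (3) constructed with $sa'$ in place of $a$. Here $a'$ satisfies the same inequalities as $a$, and each open segment from $-sa'$ to $q$, for $0<s\le1$, meets the walls one at a time.

Every loop of $BS_q$ is a concatenation of conjugates of consecutive pieces of $t\mapsto e^{tq}$. Its Hamiltonian at each time is therefore $\langle\operatorname{Ad}(h)q,\cdot\rangle$ for some $h\in G$. Hence $L^+\equiv C_q$ on $BS_q$.

It remains to check that $BS_q$ represents $x_q$, although $a'$ may differ from $a$. Apply Theorem 1 to the monotone orbit $G/T$, for which every element of $Q$ is a Peterson element. The class $A(p,y_0)$ determines $p$, since the line bundle associated with a root $\alpha$ has degree $\alpha(p)$ along it. So $\Phi$ sends the basis $\{x_p\}$ of $H_*(\Omega G;\mathbb Z)$ [BS] to distinct monomials, and is injective.

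The proof of Theorem 1 applies equally to the cycle built from $a'$, which is homotopic to $BS_q$, and gives the same value. Thus $[BS_q]=x_q$. ∎

## 5. Proof of Theorem 3

We use the evaluation map, a standard tool for such questions (see, for example, [K]). The orbit map $G\to G/L$ factors as
$$G\to\mathrm{Ham}(X)\to X,$$
where the second map is evaluation at $y_0$. So in degree $k$ the kernel in question is contained in
$$\ker\big(\pi_k(G)\otimes\mathbb Q\to\pi_k(G/L)\otimes\mathbb Q\big)=\operatorname{im}\big(\pi_k(L)\otimes\mathbb Q\to\pi_k(G)\otimes\mathbb Q\big).$$
Since $\pi_1(G)$ is finite, only degrees $k\ge2$ contribute.

A finite cover of $L$ is the product of a torus and a compact semisimple group of rank $m=\operatorname{rank}(L/Z(L))$. By the theorem of Hopf and Serre [Ser], that group has the rational homotopy groups of a product of $m$ odd-dimensional spheres. Hence $\bigoplus_{k\ge2}\pi_k(L)\otimes\mathbb Q$ has dimension $m$, and the kernel has dimension at most $m$. ∎
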